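# Adiabatic invariants of Klein–Gordon lattices in the thermodynamic limit: beyond the first resonance, and stretched exponent one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve both time scales in the theorem of Giorgilli, Paleari and Penati on the Klein–Gordon chain at inverse temperature $\beta$, and we treat every dimension. At fixed coupling, the best previous lifetime of the dressed phonon number is $\beta^{n_*}$, where $n_*$ is the first resonant order. For every coupling we reach $\beta^{n_*+5/6-\varepsilon}$ for the chain and $\beta^{n_*+1-\varepsilon}$ in dimension at least two. For vanishing coupling we improve $\exp(c\beta^{1/3})$ to $\exp(c\sqrt{\beta\log\beta})$, on a larger range of couplings.

## 1. Introduction

### 1.1 Setting

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $N=L^d$. For a coupling $a>0$, let $A=1-a\Delta$, where $\Delta$ is the lattice Laplacian. The symbol of $A$ is $\omega^2$, where
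$$\omega(k)=\Big(1+2a\sum_{i=1}^d(1-\cos k_i)\Big)^{1/2}.$$
The Klein–Gordon lattice has energy $\frac12|p|^2+\frac12q\cdot Aq+\frac14\sum_x q_x^4$. We use its Gibbs measure at inverse temperature $\beta\ge1$. Multiplying $(q,p)$ by $\sqrt\beta$, with time unchanged, gives
$$H=H_0+\lambda V,\qquad H_0=\tfrac12|p|^2+\tfrac12q\cdot Aq,\qquad V=\tfrac14\sum_xq_x^4,\qquad \lambda=1/\beta,$$
and the probability measure proportional to $e^{-H}dq\,dp$.

We write $\mathbb E$, $\|\cdot\|$ and $\sigma$ for the mean, the $L^2$ norm and the standard deviation. We write $F_t$ for $F$ composed with the flow, and $\dot F=\{F,H\}$. Put
$$\sigma_\perp(F)=\inf_g\|F-g(H)\|\le\sigma(F),$$
the distance from all functions of the energy. The phonon number is
$$\mathcal N=\sum_x|\psi_x|^2,\qquad \psi=(A^{1/4}q+iA^{-1/4}p)/\sqrt2 .$$

**Definition.** An *adiabatic invariant with lifetime $T$* and constant $C$ is a real translation-invariant polynomial $\Phi$ such that
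$$\sigma(\Phi-\mathcal N)\le C\lambda\sqrt N,\qquad \sigma_\perp(\Phi)\ge C^{-1}(a+\lambda)\sqrt N,\qquad \|\dot\Phi\|\le\sigma_\perp(\Phi)/T. \tag{1}$$

Stationarity gives $\|\Phi_t-\Phi\|\le|t|\,\|\dot\Phi\|$. By Markov's inequality, each of the events
$$|\Phi_t-\Phi|\ge\delta\sigma_\perp(\Phi),\qquad \Big|\frac1t\int_0^t(\Phi_s-\Phi)ds\Big|\ge\delta\sigma_\perp(\Phi),\qquad \frac1t\int_0^t(\Phi_s-\Phi)^2ds\ge\delta^2\sigma_\perp(\Phi)^2$$
has probability at most $t^2/(\delta T)^2$. This implies the three estimates of the main theorem of [GPP] with $\bar t=T$, and with $\sigma$ replaced by the smaller $\sigma_\perp$. It also gives $\|\mathcal N_t-\mathcal N\|\le C'\sqrt N(\lambda+|t|/T)$.

Call $n\ge1$ *resonant* if there are $k_1,\dots,k_{2n+2}\in\mathbb T^d$ and signs $s_j=\pm1$ such that
$$\sum k_j=0,\qquad \sum s_j\ne0,\qquad \sum s_j\omega(k_j)=0.$$
Let $n_*=n_*(a,d)$ be the least resonant $n$. We check in Section 2 that
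$$\max\Big\{2,\frac2{\sqrt{1+4da}-1}\Big\}\le n_*<\frac2{\sqrt{1+4da}-1}+2. \tag{2}$$

### 1.2 Previous results

The best results known to me concern $d=1$.

* Carati and Maiocchi [CM] obtained the time $\exp(c(a+1/\beta)^{-1/4})$, with an invariant uncorrelated with $H$.
* Giorgilli, Paleari and Penati [GPP] obtained $\beta^{c/\sqrt a}$ for small fixed $a$, improved to $\beta^{c/a}$ in the journal version. Theorem 1.2 of their preprint gives $\exp(c\beta^{1/3})$ for $a\lesssim\beta^{-2/3}$.
* Huveneers and Lukkarinen [HL, Claim 2] removed the smallness of $a$. Their dressed phonon number has time derivative of order $\lambda^{n_*}$, which corresponds to the time $\beta^{n_*}$. They predict, non-rigorously, a relaxation time $\beta^{2n_*}$.

At order $n_*$ the divisors of perturbation theory vanish. All these constructions stop there or earlier.

### 1.3 New results

**Theorem 1 (beyond the first resonance).** Let $\gamma_1=5/6$ and $\gamma_d=1$ for $d\ge2$. For all $d\ge1$, $a>0$ and $\varepsilon>0$ there is $C$ with the following property. For all $\beta\ge C$ and $L\ge3$ there is an adiabatic invariant with constant $C$, degree at most $C$, and lifetime
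$$T=C^{-1}\beta^{n_*}\min\{\beta^{\gamma_d},\sqrt L\}^{1-\varepsilon}.$$

For $L\ge\beta^2$, and hence in the thermodynamic limit, every exponent below $n_*+\gamma_d$ is attained. For example, the chain with $a\ge3/4$ has $n_*=2$, and the lifetime rises from $\beta^2$ to $\beta^{17/6-\varepsilon}$. Thus the phonon number outlives the kinetic time $\beta^2$ at every coupling.

**Theorem 2 (small coupling).** There are $c_0,C_0>0$, depending only on $d$, with the following property. For an integer $1\le r\le c_0/a$, put
$$\ell_r=1+\log\min\{r,\,c_0/(ar)\}.$$
If $\beta\ge C_0r^2/\ell_r$, then for every $L\ge3$ there is an adiabatic invariant with constant $C_0$, degree at most $2r+2$, and lifetime
$$T=\Big(\frac{\beta\,\ell_r}{C_0r^2}\Big)^r.$$
In particular, for large $\beta$ one can achieve:

* **(a)** $T\ge\exp(c\sqrt\beta)$ if $a\le\beta^{-1/2}$;
* **(b)** $T\ge\exp(c_\varepsilon\sqrt{\beta\log\beta})$ if $a\le\beta^{-1/2-\varepsilon}$;
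* **(c)** $T\ge(e\beta a^2)^{\lfloor c/a\rfloor}$ if $\beta^{-1/2}\le a\le c$.

The proof of Theorem 1 also controls all wave packets. Let $\hat\psi$ be the unitary Fourier transform of $\psi$.

**Theorem 3.** Let $a>0$, let $\phi$ be a smooth real function on $\mathbb T^d$, and let $I=\sum_k\phi(k)|\hat\psi_k|^2$. Let $\gamma<5/3$ if $d=1$, and $\gamma<2$ if $d\ge2$. There are $c,C>0$ such that
$$\|I_t-I\|\le C\beta^{-c}\sqrt N\qquad\text{for } |t|\le\beta^\gamma,\ L\ge\beta^2.$$

For comparison, packets in the FPU chain are known to persist for times of order $\beta$ [MBC]; see also [GMMP]. The kinetic time is reached in [LS] for the discrete nonlinear Schrödinger equation in $d\ge4$.

We do not reach the predicted time $\beta^{2n_*}$, and we prove no upper bound on relaxation times.

### 1.4 Method

The normal form with respect to $\mathcal N$ follows [GPP, HL]; compare [ADHH]. The $\ell^1$ norm on coefficients is taken from [GPP]. We replace their correlation estimates by the Poincaré inequality, so no spatial decay has to be tracked. A weight on angular harmonics gives the logarithm in Theorem 2.

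To cross the resonance, we represent a polynomial by its averaged derivatives, as in [AW]. This amounts to using Wick polynomials of the Gibbs measure, as in [LM]. The Liouvillian then becomes an explicit few-body operator, up to $O(\lambda^2)$. We invert it approximately by a Born series, in the spirit of Kato's smooth perturbations [K]. The use of $\ell^3$ dispersive bounds is inspired by [LS].

No constant below depends on $L$ or $\lambda$.

## 2. Preliminaries

**Proof of (2).** The quantity $|(e^{ik_i}-1)_i|$ is subadditive in $k$, and $\omega^2$ equals $1$ plus $a$ times its square. So $\omega$ is strictly subadditive, which excludes $n=1$. A resonance of order $n$ requires $n\sqrt{1+4da}\ge n+2$.

Conversely, let $n$ be even and satisfy this inequality. Take $n$ plus signs and $n+2$ minus signs. The sum $\sum s_j\omega(k_j)$ is $-2$ when all momenta vanish. It is nonnegative when the momenta with plus sign are changed to $(\pi,\dots,\pi)$. Hence it vanishes somewhere on the connected set $\sum k_j=0$. ∎

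**Gibbs estimates.** With $z=(q,p)$, the function $H-\frac12|z|^2$ is even and convex. The Brascamp–Lieb inequalities [BL, Theorems 4.1 and 5.1] give
$$\sigma(F)^2\le\mathbb E|\nabla F|^2,\qquad (\mathbb E|u\cdot z|^m)^{1/m}\le\sqrt m\,|u|\quad(u\in\mathbb R^{2N},\ m\ge1). \tag{3}$$
Also $\mathbb E\dot F=0$ for polynomials, so $\|\dot F\|=\sigma(\dot F)$.

**Polynomials.** We have $\{\psi_x,\bar\psi_y\}=-i\delta_{xy}$ and $H_0=\bar\psi\cdot A^{1/2}\psi$. Let $\mathcal P_n$ be the space of translation-invariant homogeneous polynomials of degree $2n+2$. We call $n$ the *order*. For $f=\sum f_{\alpha\alpha'}\psi^\alpha\bar\psi^{\alpha'}\in\mathcal P_n$, put
$$|f|=N^{-1}\sum|f_{\alpha\alpha'}|.$$
Translation invariance gives $\sum(\alpha_x+\alpha'_x)|f_{\alpha\alpha'}|=(2n+2)|f|$ for each site $x$. Therefore
$$|\{f,g\}|\le4(n+1)(n'+1)|f||g|\qquad(f\in\mathcal P_n,\ g\in\mathcal P_{n'}), \tag{4}$$
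$$\sigma(f)\le(Cn)^n|f|\sqrt N\qquad(f\in\mathcal P_n,\ n\ge1). \tag{5}$$
To obtain (5), apply (3). Each first derivative of $f$ in $\psi,\bar\psi$ has coefficient sum at most $(2n+2)|f|$. Each of its monomials has $L^2$ norm at most $(Cn)^{n+1/2}$, by Hölder's inequality. The constant is uniform for bounded $a$.

The powers of $A$ have smooth symbols, so their convolution kernels are bounded in $\ell^1$ uniformly in $L$. Hence $|H_0|+|V|\le C$. For small $a$, the binomial series shows that these kernels are $\delta_0+O(a)$ in $\ell^1$.

**Distance from functions of the energy.** For a unit lattice vector $e$, let
$$Y_2=\sum_xp_xp_{x+e},\qquad Y_4=\sum_x(p_x^4-6p_x^2p_{x+e}^2+p_{x+e}^4).$$
Each of these is a homogeneous harmonic polynomial $Y(p)$. It has mean zero on spheres, so it is orthogonal to every $g(H)$. By (3), $\|Y\|\le C\sqrt N$. Harmonicity also gives $Y(-\partial_p)e^{-|p|^2/2}=Y(p)e^{-|p|^2/2}$. Thus
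$$|\mathbb E[Y(\partial_p)F]|=|\mathbb E[YF]|\le C\sqrt N\,\sigma_\perp(F). \tag{6}$$
Now $Y_2(\partial_p)\mathcal N=N(A^{-1/2})_{0,e}$. The expansion of $A^{-1/2}$ in powers of the adjacency matrix has positive coefficients. Keeping its linear term gives
$$\sigma_\perp(\Phi)\ge c\,a(1+2da)^{-3/2}\sqrt N-\sigma(\Phi-\mathcal N). \tag{7}$$

## 3. Normal form and proof of Theorem 2

The *charge* of $\psi^\alpha\bar\psi^{\alpha'}$ is $\sum_x(\alpha_x-\alpha'_x)$, which is even for monomials of even degree. The operator $\{\cdot,\mathcal N\}$ multiplies a monomial by $-i$ times its charge. Let $\Pi$ be the projection onto monomials of nonzero charge. It commutes with $\{\cdot,H_0\}$.

### 3.1 The formal construction

Suppose that $\{\cdot,H_0\}$ is invertible on $\Pi\mathcal P_n$ for $1\le n\le r$. Work with formal sums graded by order, and write $\mathrm{ad}_\chi=\{\chi,\cdot\}$. Consider the Poisson automorphism
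$$U=e^{\mathrm{ad}_\chi}e^{\mathrm{ad}_{\chi_1}},\qquad \chi=\chi_2+\dots+\chi_r,\qquad \chi_n\in\Pi\mathcal P_n.$$
For $n\le r$, the order $n$ part of $U(H_0+V)$ is $\{\chi_n,H_0\}$ plus an expression in $\chi_1,\dots,\chi_{n-1}$. So there are unique $\chi_n$ for which $\Pi U(H_0+V)$ vanishes through order $r$. They are real and independent of $r$.

Write $U^{-1}\mathcal N=\sum_n\Phi_n$. Then $\Phi_0=\mathcal N$, and $\Phi_n$ is independent of $r\ge n$. The identity
$$\{U^{-1}\mathcal N,H_0+V\}=U^{-1}\{\mathcal N,U(H_0+V)\}$$
shows that its left side vanishes through order $r$, and that its order $r+1$ part $R$ lies in $\Pi\mathcal P_{r+1}$. Hence
$$\Big\{\sum_{n\le r}\lambda^n\Phi_n,H\Big\}=\lambda^{r+1}\{\Phi_r,V\}, \tag{8}$$
$$\Big\{\sum_{n\le r+1}\lambda^n\Phi_n,H\Big\}=\lambda^{r+1}R+\lambda^{r+2}\{\Phi_{r+1},V\}. \tag{9}$$

**Lemma 4.** For fixed $a$, the construction applies with $r=n_*-1$. The norms of $\Phi_1,\dots,\Phi_{n_*}$ and $R$ are bounded uniformly in $L$.

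*Proof.* Let $n<n_*$ and $m=2n+2$. Put $\psi^-=\psi$ and $\psi^+=\bar\psi$. Write $f\in\Pi\mathcal P_n$ as $\sum f_s(x_1,\dots,x_m)\psi^{s_1}_{x_1}\cdots\psi^{s_m}_{x_m}$, with a symmetric kernel of $\ell^1$ norm $N|f|$.

The Fourier transform of the kernel is supported on the subtorus $\sum k_j=0$, and $\{\cdot,H_0\}$ multiplies it by $i\sum s_j\omega(k_j)$. This function has no zero on the subtorus. Its reciprocal is smooth and has an absolutely summable Fourier series in $k_1,\dots,k_{m-1}$. The inverse operator is thus a summable combination of shifts of the kernel, and is bounded on $\ell^1$ uniformly in $L$. Now use (4). ∎

### 3.2 Growth of the coefficients

In the rest of Section 3, constants depend only on $d$.

**Proposition 5.** If $c_0$ is small and $1\le r\le c_0/a$, the construction applies and $|\Phi_r|\le(Cr/\ell_r)^r$.

*Proof.* Put $V_0=\frac1{16}\sum(\psi_x+\bar\psi_x)^4$ and $D=(1-\Pi)V_0=\frac38\sum|\psi_x|^4$. Then
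$$|H_0-\mathcal N|+|V-V_0|\le Ca.$$
The inverse of $\{\cdot,\mathcal N\}$ on the range of $\Pi$ has norm at most $1/2$. By (4), $\{\cdot,H_0-\mathcal N\}$ has norm at most $Cc_0$ through order $r$. A Neumann series gives the required invertibility, and $|\chi_1|\le C$. By (4) again,
$$\frac1{k!}|\mathrm{ad}_{\chi_1}^kf|\le C^k\binom{j+k}k|f|\qquad(f\in\mathcal P_j). \tag{10}$$
Since $\{\chi_1,H_0\}=-\Pi V$, we have
$$e^{\mathrm{ad}_{\chi_1}}(H_0+V)=H_*+W,\qquad H_*=H_0+(1-\Pi)V,\qquad W=\sum_{n\ge2}W_n,\quad |W_n|\le C^n.$$

*A weighted norm.* From now on discard all orders above $r$. Put $b=(\ell_r-1)/8$ and $\rho=c_1(1+b)/r$, where $c_1$ is small. Since $1+b\le e^b$ and $e^{8b}=\min\{r,c_0/(ar)\}$,
$$\rho e^{2b}\le c_1,\qquad r\rho^2e^{6b}\le c_1^2,\qquad rae^{4b}\le c_0. \tag{11}$$
For a monomial of order $n$, let $\nu=\sum_x|\alpha_x-\alpha'_x|\le2n+2$. Define
$$\|f\|_*=\frac{4(r+1)}N\sum_{\alpha,\alpha'}(n+1)\rho^ne^{b\nu(1-n/r)}|f_{\alpha\alpha'}|.$$
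Under brackets, $n$ is additive and $\nu$ is subadditive. So the weight $\rho^ne^{b\nu(1-n/r)}$ is submultiplicative. Since only orders $n+n'\le r$ are kept, (4) gives
$$\|\{f,g\}\|_*\le\|f\|_*\|g\|_*.$$
By (11),
$$\|H_*-\mathcal N-D\|_*\le Cc_0,\qquad \|W\|_*\le Cr\sum_{n\ge2}(C\rho)^ne^{b(2n+2)}\le Cc_1^2.$$
Moreover,
$$\{\psi^\alpha\bar\psi^{\alpha'},D\}=-\tfrac{3i}4\sum_x(\alpha_x-\alpha'_x)|\psi_x|^2\psi^\alpha\bar\psi^{\alpha'}.$$
This operation raises $n$ by one and preserves $\nu$. Its operator norm is therefore at most
$$\tfrac32\rho\sup_{0\le\nu\le4r}\nu e^{-b\nu/r}=\tfrac32c_1\sup_{0\le y\le4}(1+b)ye^{-by}\le7c_1.$$
Fix $c_0,c_1$ small. Then $\|W\|_*\le1/5$. By a Neumann series, $\{\cdot,H_*\}$ has an inverse $S$ on the range of $\Pi$, of norm at most $1$, which does not lower the order.

*The fixed point.* Put $u=\{\chi,H_*\}$, so that $\chi=Su$. The equation $\Pi e^{\mathrm{ad}_\chi}(H_*+W)=0$ reads
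$$u=-\Pi\Big(\sum_{k\ge1}\frac{\mathrm{ad}_{Su}^ku}{(k+1)!}+e^{\mathrm{ad}_{Su}}W\Big).$$
The right side preserves the ball $\|u\|_*\le1/2$, because $e^{1/2}-\frac32+\frac15e^{1/2}<\frac12$. Iteration from $u=0$ fixes one more order at each step, so it reaches the solution in finitely many steps. Hence $\|\chi\|_*\le1/2$.

It follows that $\|e^{-\mathrm{ad}_\chi}\mathcal N\|_*\le8(r+1)$, so the order $j$ part of $e^{-\mathrm{ad}_\chi}\mathcal N$ has $|\cdot|$-norm at most $2\rho^{-j}$. Applying $e^{-\mathrm{ad}_{\chi_1}}$ and (10) gives $|\Phi_r|\le2(C+1/\rho)^r\le(Cr/\ell_r)^r$. ∎

### 3.3 Proof of Theorem 2

Take $\Phi=\sum_{n\le r}\lambda^n\Phi_n$. We have $1\le\ell_n\le n$. Also $n/\ell_n\le r/\ell_r$ for $n\le r$, because $\ell_r\le\ell_n+\log(r/n)\le(r/n)\ell_n$. By (5) and Proposition 5,
$$\lambda^n\sigma(\Phi_n)\le(C\lambda n^2/\ell_n)^n\sqrt N.$$
For large $C_0$ the bracket is at most $1/2$. Hence
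$$\sigma(\Phi-\mathcal N-\lambda\Phi_1)\le\sqrt N\sum_{n\ge2}(C\lambda n^2)^22^{2-n}\le C\lambda^2\sqrt N.$$
This gives the first inequality in (1).

Next, $\Phi_1=-\{\chi_1,\mathcal N\}=\Pi V+\{\chi_1,H_0-\mathcal N\}$, so $|\Phi_1-(V-D)|\le Ca$. The operator $Y_4(\partial_p)$ annihilates $\mathcal N$ and $V$. The part of $D$ of degree four in $p$ is $\frac3{32}\sum(A^{-1/4}p)_x^4$, so $Y_4(\partial_p)D=N(\frac92+O(a))$. Therefore
$$\mathbb E[Y_4\Phi]=-\lambda N\big(\tfrac92+O(a+\lambda)\big).$$
Since $a\le c_0$ and $\lambda\le1/C_0$ are small, (6) gives $\sigma_\perp(\Phi)\ge c\lambda\sqrt N$. Combining this with (7) gives the second inequality in (1).

By (8), (4), (5) and Proposition 5, $\|\dot\Phi\|\le\lambda\sqrt N(C\lambda r^2/\ell_r)^r$. This gives the third inequality.

For (a) and (c), take $r=\lfloor c\sqrt\beta\rfloor$ and $r=\lfloor c/a\rfloor$, with $c=\min\{c_0,(eC_0)^{-1/2}\}$. For (b), take $r=\lfloor c'\sqrt{\beta\log\beta}\rfloor$. Then $\ell_r\ge\frac12\min\{\varepsilon,\frac12\}\log\beta$ for large $\beta$, so $T\ge e^r$ if $c'$ is small. ∎

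## 4. Counting near-resonances

From now on $a$ and $d$ are fixed. Constants may depend on them, on the exponents chosen below, and on the degrees of the polynomials involved.

Let $\tilde\omega=(\omega^2+\mu)^{1/2}$, with $0\le\mu\le3$. A *mode* is a pair $(k,s)$ with $k\in(2\pi/L)\Lambda$ and $s=\pm1$. For an $m$-tuple $\xi$ of modes, put
$$K(\xi)=\sum k_j,\qquad \Omega(\xi)=\sum s_j\tilde\omega(k_j),\qquad \int_{m,P}F=N^{1-m}\sum_{\xi:\,K(\xi)=P}F(\xi).$$
Let $\theta=1/4$ if $d=1$. If $d\ge2$, let $\theta\in[1/4,1/2)$ be arbitrary.

**Lemma 6.** Let $0<\varepsilon<1$ and $m\ge4$. Uniformly in $\mu$, $P$, $E\in\mathbb R$ and $1/L\le\eta\le1$,
$$\int_{2,P}\frac{|\Omega|}{\eta+|\Omega-E|}\le C\eta^{\theta-1},\qquad \int_{3,P}\frac1{\eta+|\Omega-E|}\le C\eta^{2\theta-1},\qquad \int_{m,P}\frac1{\eta+|\Omega-E|}\le C\eta^{-\varepsilon}.$$

*Proof.* Fix the signs. On a grid cell, $\Omega$ varies by at most $C/L\le C\eta$. So we may replace the sums by averages over the continuous torus $\sum k_j=P$, at the cost of a constant factor and an additive constant. In this proof, $\mathbf P$ and $\mathbf E$ refer to the uniform measure on that torus.

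By dyadic decomposition in $|\Omega-E|$, it suffices to prove, for all $\eta>0$,
$$\mathbf E\big[|\Omega|\mathbf 1_{|\Omega-E|\le\eta}\big]\le C\eta^\theta\ \ (\text{two modes}),\qquad \mathbf P(|\Omega-E|\le\eta)\le\begin{cases}C\eta^{2\theta}&(\text{three modes}),\\ C\eta^{1-\varepsilon}&(m\text{ modes}).\end{cases}$$
We use two standard tools.

* Esseen's inequality: $\mathbf P(|X-E|\le\eta)\le C\eta\int_0^{1/\eta}|\mathbf Ee^{itX}|\,dt$. It turns a bound $Ct^{-\gamma}$, $0<\gamma<1$, into the bound $C\eta^\gamma$.
* Van der Corput's lemma [S, Ch. VIII]: if $|\varphi''|\ge\tau$ on an interval, the integral of $e^{i\varphi}$ over it, against a fixed smooth amplitude, is $O(\tau^{-1/2})$.

*Step 1: $m\ge4$ modes, and three modes when $d=1$.* Condition on all but the first components of the momenta. Each frequency becomes $w(k)=(b-2a\cos k)^{1/2}$, with $1\le b-2a\le C$, and
$$w''=a(b\cos k-a-a\cos^2k)/w^3.$$
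As a function of $\cos k$, the bracket has derivative at least $1$. It equals $-a$ at $0$ and is at least $1$ at $1$. So $w''$ has exactly two zeros, and $|w''|$ is uniformly comparable to the distance from them.

Let $u(x)=\int e^{ikx\pm itw(k)}dk/2\pi$ for $x\in\mathbb Z$. Split the integral into pieces $u^\delta$ on which that distance is comparable to a dyadic number $\delta$. Van der Corput's lemma and Plancherel's theorem give
$$\|u^\delta\|_{\ell^\infty}\le C(t\delta)^{-1/2},\qquad \|u^\delta\|_{\ell^2}\le C\delta^{1/2}.$$
For $2\le r<4$ it follows that
$$\|u\|_{\ell^r}\le Ct^{1/r-1/2}\sum_\delta\delta^{2/r-1/2}\le Ct^{1/r-1/2}.$$
The conditional characteristic function of $\Omega$ is $\sum_xe^{-iPx}\prod_ju_j(x)$. For three modes, Hölder's inequality bounds it by $Ct^{-1/2}$. For $m\ge4$, use $|u|\le1$ to get $\|u\|_{\ell^m}^m\le\|u\|_{\ell^r}^r$. With $r=4-2\varepsilon$, this gives the bound $Ct^{-1+\varepsilon}$.

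*Step 2: three modes when $d\ge2$.* We claim that the Hessian of $\Omega$ in $(k_1,k_2)$ has rank at least two at every critical point. Write
$$v=\nabla\tilde\omega=\frac{a(\sin k_i)_i}{\tilde\omega},\qquad Q=\nabla^2\tilde\omega=\frac{a\,\mathrm{diag}(\cos k_i)-vv^{\top}}{\tilde\omega}.$$
The matrix $Q$ never vanishes. Otherwise its off-diagonal entries would force some $v_i=0$, and then $\sin k_i=\cos k_i=0$.

At a critical point the three vectors $s_jv(k_j)$ agree, so $vv^\top$ is the same for the three modes. With $Q_j=Q(k_j)$, the Hessian is
$$\begin{pmatrix}s_1Q_1+s_3Q_3&s_3Q_3\\ s_3Q_3&s_2Q_2+s_3Q_3\end{pmatrix}.$$
Suppose it equals $\pm ww^\top$, with $w=(w_1,w_2)$. Then $w_1w_2^\top$ is nonzero and symmetric, so $w_1$ and $w_2$ are parallel to one unit vector $n$. All the $Q_j$ are then multiples of $nn^\top$.

For $y\perp n$ we get $a\cos(k_{j,i})\,y_i=(vv^\top y)_i$. Hence $\cos k_{j,i}$ is independent of $j$, unless $n$ is parallel to the $i$-th axis. In that case take $y$ along another axis $i'$. The equation becomes
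$$\tilde\omega(k_j)^2\cos k_{j,i'}=a(1-\cos^2k_{j,i'}).$$
It shows that $\tilde\omega(k_j)$ is independent of $j$, and then so is the remaining cosine.

In all cases, therefore, $Q_1=Q_2=Q_3=c\,nn^\top$ with $c\ne0$. On the plane spanned by $(n,0)$ and $(0,n)$, the Hessian has determinant $c^2(s_1s_2+s_1s_3+s_2s_3)\ne0$. This contradiction proves the claim.

Near a critical point, apply stationary phase in two variables in which the Hessian is nondegenerate [S, Ch. VIII]. Near any other point, integrate by parts. Both give $O(1/t)$, locally uniformly in the remaining variables and in $(P,\mu)$. Compactness and a partition of unity give $|\mathbf Ee^{it\Omega}|\le C/t$, which suffices.

*Step 3: two modes.* We may assume $2\eta<|E|\le C$, since the bound is otherwise trivial. Write $k_{1,2}=P/2\pm u$, with $u$ uniform on $\mathbb T^d$. Put
$$\mathsf c_i=\cos(P_i/2),\quad \mathsf s_i=\sin(P_i/2),\quad X=\sum\mathsf c_i\cos u_i,\quad Y=\sum\mathsf s_i\sin u_i.$$
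Then $\tilde\omega_1^2+\tilde\omega_2^2=\text{const}-4aX$ and $\tilde\omega_1^2-\tilde\omega_2^2=4aY$. Hence
$$\big(E^2-(\tilde\omega_1+\tilde\omega_2)^2\big)\big(E^2-(\tilde\omega_1-\tilde\omega_2)^2\big)=8aE^2(X+MY^2-E'),$$
where $E'$ is independent of $u$ and $M=2a/E^2\ge M_0>0$. When $|\Omega-E|\le\eta$, the left side is $O(\eta|E|)$ and $|\Omega|\le2|E|$. So it suffices to show
$$\mathbf P(|X+MY^2-E'|\le\delta)\le C\delta^\theta,\qquad\text{uniformly in } M\ge M_0. \tag{12}$$
Indeed, the required average is then at most $C|E|(\eta/|E|)^\theta\le C\eta^\theta$.

If $d=1$, the expression in (12) is a polynomial of degree at most two in $\cos u$. Its supremum on $[-1,1]$ is at least $c(|\mathsf c_1|+M\mathsf s_1^2)\ge c'$. By Remez's inequality, its modulus is at most $\delta$ only on a set of length $O(\delta^{1/2})$. The probability that $\cos u$ lies in a set of length $l$ is $O(l^{1/2})$. This proves (12).

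If $d\ge2$, we show that $|\mathbf Ee^{it(X+MY^2)}|\le Ct^{-\theta}$ for $t\ge1$. Relabel so that $S=\max|\mathsf s_i|=|\mathsf s_1|$; by continuity we may assume $S>0$. Put $\tau=tMS^2$. Choose a smooth cutoff $\vartheta$ equal to $1$ on $[-d,d]$, and write
$$\vartheta(y)e^{i\tau y^2}=\int h(z)e^{izy}dz.$$
Van der Corput's lemma gives $\|h\|_\infty\le C\tau^{-1/2}$. The inequality $\|h\|_1^2\le C\|h\|_2\|zh\|_2$ and Plancherel's theorem give $\|h\|_1\le C(1+\tau)^{1/2}$. Setting $y=Y/S$, we find
$$\mathbf Ee^{it(X+MY^2)}=\int h(z)\prod_{i=1}^dJ_0\Big(\sqrt{t^2\mathsf c_i^2+z^2\mathsf s_i^2/S^2}\Big)dz,$$
where the Bessel function satisfies $|J_0(x)|\le C(1+|x|)^{-1/2}$.

If $MS^2\le M_0/2$, then all $\mathsf c_i^2\ge1/2$, and the integral is at most $C(1+\tau)^{1/2}/t\le Ct^{-1/2}$.

Otherwise $\tau\ge ct$. The first Bessel argument is at least $|z|$, and the second is at least $\min\{t,|z|\}$. The product is therefore at most
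$$Ct^{-1/2}(1+|z|)^{-1/2}+C(1+|z|)^{-1/2-\theta}.$$
Splitting at $|z|=\tau$ gives $\int|h|(1+|z|)^{-\gamma}dz\le C\tau^{1/2-\gamma}$ for $0<\gamma<1$. So the integral is at most $C(t^{-1/2}+\tau^{-\theta})\le Ct^{-\theta}$. ∎

## 5. Approximate inversion of the Liouvillian

### 5.1 Averaged derivatives

For a complex polynomial $F$, let $\widehat F=(\mathbb E\nabla^mF)_{m\ge1}$. The map $F\mapsto\widehat F$ is triangular with respect to the degree. So it is a bijection from polynomials modulo constants onto the space $\mathcal F$ of finite sequences of symmetric tensors. It commutes with translations.

Give $\mathcal F$ the $\ell^2$ norm of all entries. By (3),
$$\mathbb E|\nabla^mF|^2\le|\mathbb E\nabla^mF|^2+\mathbb E|\nabla^{m+1}F|^2.$$
Iterating,
$$\sigma(F)\le\|\widehat F\|,\qquad \mathbb E|\nabla^mF|^2\le\|\widehat F\|^2\quad(m\ge1). \tag{13}$$
Define the operator $\mathcal T$ on $\mathcal F$ by $\mathcal T\widehat F=\widehat{\{F,H\}}$.

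By continuity, there is $\kappa\in(0,1]$ such that $\tilde A=A+3\lambda\kappa$ satisfies $(\tilde A^{-1})_{xx}=\kappa$. Take $\mu=3\lambda\kappa$ in Section 4. The vectors $e_{k,s}\in\mathbb C^{2N}$ with $(q_x,p_x)$ components
$$N^{-1/2}e^{ik\cdot x}\,(is\tilde\omega(k),\,1)$$
form a basis with bounded condition number. In this basis, a tensor of rank $m$ is a function of $m$ modes. On bounded degree, the $\ell^2$ norm of this function is equivalent to the original norm, and we use the two interchangeably. Translation invariance means support in $K=0$.

**Lemma 7.** On elements of $\mathcal F$ of bounded degree,
$$\mathcal T=\mathcal L+\lambda B+O(\lambda^2)$$
in operator norm. Here $\mathcal L$ is multiplication by $i\Omega$. The operator $B:\mathcal F\to\mathcal F$ commutes with translations. Up to permutations of the slots, it is a sum of boundedly many operators $B_j$, $j=1,2,3$, satisfying
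$$|B_jf(\xi',\zeta)|\le\frac CN\sum_{\xi:\,K(\xi)=K(\xi')}w_j(\xi)\,|f(\xi,\zeta)|. \tag{14}$$
In (14), $\xi'$ consists of $j$ modes, $\xi$ of $4-j$ modes, and $\zeta$ of the untouched modes. The weights are $w_1=w_3=1$ and $w_2=|\Omega(\xi)|$.

*Proof.* Put $\varphi(q)=q^3-3\kappa q$. The Hamiltonian vector field is
$$X=(p,-\tilde Aq)-\lambda\big(0,(\varphi(q_x))_x\big).$$
By Leibniz's rule,
$$\partial_{i_1}\cdots\partial_{i_m}\dot F=\sum_{S\subset\{1,\dots,m\}}\sum_i(\partial_SX_i)\,\partial_i\partial_{S^c}F.$$
The term $S=\emptyset$ is a time derivative and has mean zero. In the other terms, the linear part of $X$ acts on each slot by the transpose of its matrix. That transpose has eigenvectors $e_{k,s}$ with eigenvalues $is\tilde\omega(k)$. This gives $\mathcal L$.

The nonlinear part contributes only when $j=|S|\le3$ and all indices in $S$ are the same coordinate $q_x$. The contribution is
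$$-\lambda\,\mathbb E[\varphi^{(j)}(q_x)G],\qquad G=\partial_{p_x}\partial_{S^c}F.$$
Put $\mathcal D_x=\sum_y(\tilde A^{-1})_{xy}\partial_{q_y}$ and $\pi_x=\sum_y(\tilde A^{-1})_{xy}\varphi(q_y)$. The rows of $\tilde A^{-1}$ have $\ell^1$ norm at most $1$, so $\mathbb E\pi_x^4\le C$ by (3). Integration by parts gives
$$\mathbb E[q_xG]=\mathbb E[\mathcal D_xG]-\lambda\,\mathbb E[\pi_xG]. \tag{15}$$
We have $\varphi'=3(q^2-\kappa)$, $\varphi''=6q$, $\varphi'''=6$ and $\mathcal D_xq_x=\kappa$. Using (15) at most twice,
$$\mathbb E[\varphi^{(j)}(q_x)G]=\frac6{(3-j)!}\,\mathbb E[\mathcal D_x^{3-j}G]+O\big(\lambda(\|G\|+\|\nabla G\|)\big).$$
Sum the squares of the errors over $x$ and over the indices in $S^c$. By (13), their total contribution to $\mathcal T\widehat F$ has norm $O(\lambda^2\|\widehat F\|)$.

The main term defines $B_j$. Up to a constant, it contracts $4-j$ slots with $\partial_{p_x}\mathcal D_x^{3-j}$, inserts $j$ copies of the coordinate vector of $q_x$, and sums over $x$. In the mode basis each of these four slots contributes $N^{-1/2}e^{\pm ik\cdot x}$ times a bounded factor. The sum over $x$ gives $N^{-1}\mathbf 1_{K(\xi)=K(\xi')}$.

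For $\partial_{p_x}$ the bounded factor is $1$, and for $\mathcal D_x$ it is $is/\tilde\omega$. When $j=2$, the symmetry of $f$ lets us replace their product by $\frac i2(s_1/\tilde\omega_1+s_2/\tilde\omega_2)$. This has modulus at most $|\Omega(\xi)|$. ∎

We will use the following consequence of the Cauchy–Schwarz inequality. The operator with kernel $N^{-1}\mathbf 1_{K(\xi)=K(\xi')}\,u(\xi',\zeta)\,v(\xi,\zeta)$, acting at fixed $\zeta$, has squared norm at most
$$\sup_{P,\zeta}\ \int_{j,P}|u|^2\int_{4-j,P}|v|^2. \tag{16}$$
In particular, $B$ is bounded.

### 5.2 The Born series

Fix $0<\alpha<4/3$ if $d=1$, and $0<\alpha<2$ if $d\ge2$. Choose $\theta$ so that $\delta:=1-\alpha(1-\theta)>0$. Put
$$\eta=\max\{\lambda^\alpha,1/L\},\qquad \Gamma=(\eta+|\Omega|)^{-1/2}.$$

**Lemma 8.** For every translation-invariant $f\in\mathcal F$ of bounded degree, there is a translation-invariant $g\in\mathcal F$ of bounded degree such that
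$$\|g\|\le C\eta^{-1/2}\|\Gamma f\|,\qquad \|f+\mathcal Tg\|\le C\eta^{1/2}\|\Gamma f\|.$$

*Proof.* We first show that $\|\Gamma B\Gamma\|\le C\eta^{\theta-1}$. For $j=1,3$, (16) and Lemma 6 give
$$\|\Gamma B_j\Gamma\|^2\le C\eta^{-1}\eta^{2\theta-1}.$$
For $j=2$, write $\Gamma=\Gamma(\xi,\zeta)$ and $\Gamma'=\Gamma(\xi',\zeta)$. Then $|\Omega(\xi)|\le|\Omega(\xi')|+\Gamma^{-2}+\Gamma'^{-2}$, so
$$\Gamma'\,|\Omega(\xi)|\,\Gamma\le\Gamma'|\Omega(\xi')|^{1/2}\,|\Omega(\xi)|^{1/2}\Gamma+C(\Gamma+\Gamma').$$
By (16) and Lemma 6, the first term gives an operator of norm $O(\eta^{\theta-1})$. The second gives $O(\eta^{-1/2})$, which is smaller. Consequently $\lambda\|\Gamma B\Gamma\|\le C\lambda^\delta$.

Fix an integer $J\ge1/\delta$. Define
$$f_1=f,\qquad g_i=(\eta-\mathcal L)^{-1}f_i,\qquad f_{i+1}=\lambda Bg_i,\qquad g=\sum_{i=1}^Jg_i.$$
The degree grows by at most $2J$. Since $|\eta-i\Omega|^{-1}\le\sqrt2\,\Gamma^2$,
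$$\|\Gamma f_{i+1}\|\le C\lambda^\delta\|\Gamma f_i\|,\qquad \|g_i\|\le C\eta^{-1/2}\|\Gamma f_i\|.$$
This bounds $g$. Since $\Gamma\ge c$, it also gives $\|f_{J+1}\|\le C\lambda\|\Gamma f\|$. Telescoping and Lemma 7 yield
$$f+\mathcal Tg=\eta g+f_{J+1}+O(\lambda^2\|g\|).$$
As $\lambda^2\le\eta$, the claim follows. ∎

## 6. Proofs of Theorems 1 and 3

Let $\mathbb E_0$ be the Gaussian expectation obtained at $\lambda=0$.

**Lemma 9.** Let $1\le n\le n_*$ and $m=2n+2$. Let $R\in\mathcal P_n$ satisfy $|R|\le C$. Suppose that $\mathbb E_0$ annihilates every derivative of $R$ taken $j$ times in $\psi$ and $j$ times in $\bar\psi$, for $1\le j\le n$. Then
$$\widehat R=f+\mathcal Th+O(\lambda\sqrt N),\qquad \|h\|\le C\sqrt N,$$
where $h$ is translation invariant of degree less than $m$, and $f=\nabla^mR$ satisfies
$$|f(\xi)|\le CN^{1-m/2}\,\mathbf 1_{K(\xi)=0}. \tag{17}$$

*Proof.* In the coordinates $(\psi,\bar\psi)$, the averaged derivative tensors of $R$ have $\ell^1$ norm $O(N)$. The vectors $\nabla\psi_x$ and $\nabla\bar\psi_x$ have coefficients $O(N^{-1/2})$ in the mode basis. This gives (17).

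Identity (15) also holds with $\kappa$ replaced by $0$, and is then the Gaussian recursion for moments, up to $O(\lambda)$. By induction, $\mathbb E$ and $\mathbb E_0$ differ by $O(\lambda)$ on monomials in $(q,p)$ of bounded degree, uniformly in the sites. The same holds for monomials in $(\psi,\bar\psi)$, by the $\ell^1$ bounds on $A^{\pm1/4}$.

A translation-invariant tensor of $\ell^1$ norm $MN$ has entries at most $M$, hence $\ell^2$ norm at most $M\sqrt N$. Thus
$$\widehat R=f+f^0+O(\lambda\sqrt N),\qquad f^0=(\mathbb E_0\nabla^lR)_{1\le l<m},\qquad \|f^0\|\le C\sqrt N.$$

The odd ranks of $f^0$ vanish by parity. Use the mode basis and the operator $\mathcal L_0$ for $\lambda=0$. These basis vectors are multiples of the gradients of the Fourier modes of $\psi$ (for $s=-1$) and of $\bar\psi$ (for $s=1$). By hypothesis, $f^0$ is supported where $K=0$ and $\sum s_j\ne0$.

On that set $|\sum s_j\omega(k_j)|\ge c$. This is clear in rank two, and in the other ranks it follows from compactness and the definition of $n_*$. So $f^0=\mathcal L_0h$ with $\|h\|\le C\sqrt N$. Finally, $\mathcal T-\mathcal L_0=O(\lambda)$ by Lemma 7. ∎

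### Proof of Theorem 1

Take $r=n_*-1$ in (9), as Lemma 4 allows. The remainder $R\in\Pi\mathcal P_{n_*}$ has degree $m=2n_*+2\ge6$. Its balanced derivatives consist of monomials of nonzero charge, and $\mathbb E_0$ is invariant under $\psi\mapsto e^{it}\psi$. So Lemma 9 applies and provides $f$ and $h$.

We make one explicit resolvent step before using Lemma 8. Put
$$\eta_0=\max\{\lambda^{1+\alpha/2},1/L\},\qquad g_0=(\eta_0-\mathcal L)^{-1}f.$$
Then
$$\lambda^2\le\eta_0\le\eta,\qquad \lambda\eta^{1/2}\le\eta_0. \tag{18}$$
We claim that, for every small $\varepsilon'>0$,
$$\|g_0\|+\|\Gamma Bg_0\|\le C\eta_0^{-1/2-\varepsilon'}\sqrt N. \tag{19}$$

By (17) and Lemma 6,
$$\|g_0\|^2\le CN\eta_0^{-1}\int_{m,0}(\eta_0+|\Omega|)^{-1}\le CN\eta_0^{-1-\varepsilon'}.$$
For the second term, put $I_j(P,E)=\int_{j,P}(\eta_0+|\Omega+E|)^{-1}$. The operator $B_j$ leaves $l=m-4+j$ modes $\zeta$ untouched. By (14) and (17), $B_jg_0$ is supported where $P:=K(\xi')=-K(\zeta)$, and there
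$$|B_jg_0(\xi',\zeta)|\le CN^{3-j-m/2}\,I_{4-j}(P,\Omega(\zeta)).$$
Since $\eta\ge\eta_0$, squaring and summing gives
$$\|\Gamma B_jg_0\|^2\le C\sum_P\int_{l,-P}\big(I_j\,I_{4-j}^2\big)(P,\Omega(\zeta)). \tag{20}$$

If $j=1$, Lemma 6 gives $I_3^2\le C\eta_0^{-1}$. The remaining sum is $N\int_{m-2,0}(\eta_0+|\Omega|)^{-1}$, which is $O(N\eta_0^{-\varepsilon'})$ because $m-2\ge4$.

If $j=2$ or $3$, then $l\ge4$. Bound one factor $I_{4-j}$ by $C/\eta_0$. In the remaining product $I_jI_{4-j}$, use
$$\frac1{(\eta_0+|x+E|)(\eta_0+|y+E|)}\le\frac1{\eta_0+|x-y|}\Big(\frac1{\eta_0+|x+E|}+\frac1{\eta_0+|y+E|}\Big)$$
with $x=\Omega(\xi)$, $y=\Omega(\xi')$ and $E=\Omega(\zeta)$. By Lemma 6, the sum over $\zeta$ costs $C\eta_0^{-\varepsilon'}$. After the substitution $(k,s)\mapsto(-k,-s)$ in $\xi'$, what remains is
$$N\int_{4,0}(\eta_0+|\Omega|)^{-1}\le CN\eta_0^{-\varepsilon'}.$$
In all cases (20) is $O(N\eta_0^{-1-2\varepsilon'})$. This proves (19).

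By Lemma 7,
$$f+\mathcal Tg_0=\eta_0g_0+\lambda Bg_0+O(\lambda^2\|g_0\|).$$
Apply Lemma 8 to $\lambda Bg_0$, and call the result $g$. By (18) and (19),
$$\|\lambda Bg_0+\mathcal Tg\|\le C\lambda\eta^{1/2}\|\Gamma Bg_0\|\le C\eta_0^{1/2-\varepsilon'}\sqrt N,\qquad \|g\|\le C\eta_0^{-1/2-\varepsilon'}\sqrt N.$$
Let $G$ be the polynomial of mean zero with $\widehat G=g_0+g-h$. It is translation invariant and has bounded degree. By (13), (18) and Lemma 9,
$$\sigma(G)\le C\eta_0^{-1/2-\varepsilon'}\sqrt N,\qquad \sigma(R+\dot G)\le C\eta_0^{1/2-\varepsilon'}\sqrt N.$$
Since $R$ is real, these bounds also hold for $\operatorname{Re}G$. Define
$$\Phi=\sum_{n\le n_*}\lambda^n\Phi_n+\lambda^{n_*}\operatorname{Re}G.$$

Take $\varepsilon'$ so small that $(1+\alpha/2)(1/2+\varepsilon')\le1$. Then $\sigma(G)\le C\sqrt N/\lambda$. Since $n_*\ge2$, we get $\sigma(\Phi-\mathcal N)\le C\lambda\sqrt N$. For large $\beta$, (7) then gives $\sigma_\perp(\Phi)\ge c\sqrt N$. Finally, (9) and $\lambda\le\eta_0^{1/2}$ give
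$$\|\dot\Phi\|\le C\lambda^{n_*}\eta_0^{1/2-\varepsilon'}\sqrt N,\qquad \eta_0^{-1/2}=\min\{\beta^{1/2+\alpha/4},\sqrt L\}.$$
As $\alpha$ approaches its upper limit, $1/2+\alpha/4$ approaches $\gamma_d$. Choosing $\alpha$ close to that limit, and then $\varepsilon'$ small, proves the theorem. ∎

### Proof of Theorem 3

We have $\dot I=\lambda R$, with $R=\{I,V\}\in\mathcal P_1$ and $|R|\le C$.

By translation invariance and Gaussian integration by parts, the hypothesis of Lemma 9 says that $R$ is $\mathbb E_0$-uncorrelated with every $|\hat\psi_k|^2$. This holds because $R$ is a derivative along the Hamiltonian flow of $I$, which preserves $\mathbb E_0$ and every $|\hat\psi_k|^2$.

By (17) and Lemma 6, $\|\Gamma f\|\le C\eta^{-\varepsilon}\sqrt N$. Let $g$ be given by Lemma 8 applied to $f$, and let $\widehat G=g-h$. The time derivative of $I+\lambda G$ is $\lambda(R+\dot G)$, so
$$\|I_t-I\|\le2\lambda\,\sigma(G)+\lambda|t|\,\sigma(R+\dot G)\le C\lambda\eta^{-\varepsilon}\big(\eta^{-1/2}+|t|\,\eta^{1/2}\big)\sqrt N.$$
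For $L\ge\beta^2$ we have $\eta=\lambda^\alpha$. Choose an admissible $\alpha$ with $1+\alpha/2>\gamma$, and then $\varepsilon$ small. ∎
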